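\documentclass[11pt]{article}
\usepackage[hmargin=2.2cm,vmargin=2cm,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Playing Hex on cluster boundaries and sign percolation\\ for the massive Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

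\begin{abstract}
As the mass varies, the level sets of the Gaussian free field on $\Z^d$, $d\ge3$, interpolate between Bernoulli site percolation and the strongly correlated massless model. The critical level $h_*$ is known to be positive at the two ends of this family, by results of Campanino and Russo (1985) and of Drewitz, Pr\'evost and Rodriguez (2018), whose proofs are unrelated. We prove that $h_*$ is positive for every mass, and is bounded away from zero uniformly in the mass. In particular, both signs of the field always percolate. The proof explores a cluster and, if this cluster stays bounded, plays a game of Hex on the second layer of its outer boundary. The Markov property biases the game, and we convert this bias into a gain in the level. The argument needs no perturbative assumption and no planar crossing estimate.
\end{abstract}

\section{Introduction}

This article concerns the sign clusters of the massive Gaussian free field on $\Z^d$, $d\ge3$. A random field which is symmetric under a change of sign splits the lattice into two sets of density $1/2$, and a basic question is whether both sets contain an infinite cluster. One expects this to happen in dimension three and higher, with room to spare: the critical level $h_*$, defined in \eqref{eq:hstar} below, should be strictly positive. The question is hardest for $d=3$, where no small parameter is available. Planar duality is of no direct help either, since a coordinate plane of $\Z^3$ is a square lattice, on which independent site percolation of density $1/2$ is subcritical.

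We consider the family of free fields associated with a random walk killed with probability $\theta\in[0,1]$ at each step. For $\theta=1$ the field consists of independent variables, and $h_*>0$ is the inequality $p_c^{\rm site}(\Z^d)<1/2$ of Campanino and Russo \cite{CR}. For $\theta=0$ it is the massless free field. There, Bricmont, Lebowitz and Maes \cite{BLM} proved $h_*\ge0$, and Drewitz, Pr\'evost and Rodriguez \cite{DPR} proved $h_*>0$. The first of these two positivity results depends on independence, and the second on long-range correlations. Between the two ends the field has neither property. To the best of our knowledge, even the inequality $h_*\geq0$ has not been proved for $d=3$ and intermediate values of $\theta$.

Our goal is to prove $h_*>0$ along the whole family. The main tool is a planar argument carried out on a random surface, namely on the surface which prevents the level set from percolating. The existence of such a surface makes it likely that the field has a long path of the opposite sign, and by symmetry the level set then cannot be subcritical.

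\subsection{Main results}

Fix $d\ge3$ and $\theta\in[0,1]$. Let $p_n(x,y)$ be the transition probabilities of simple random walk on $\Z^d$. Under $\PP_\theta$, let $(\varphi_x)_{x\in\Z^d}$ be the centered Gaussian field with covariance
\begin{equation}\label{eq:green}
g_\theta(x,y):=\sum_{n\ge0}(1-\theta)^np_n(x,y).
\end{equation}
As in \cite{Rod}, we call $\theta$ the mass. The level sets of the field are $E^{\ge h}:=\{x\in\Z^d:\varphi_x\ge h\}$, $h\in\R$, and the critical level is
\begin{equation}\label{eq:hstar}
h_*(\theta):=\inf\big\{h\in\R:\ \PP_\theta\text{-a.s.\ all connected components of }E^{\ge h}\text{ are finite}\big\}.
\end{equation}
Connectivity always refers to the nearest-neighbor structure, unless stated otherwise. The field is ergodic, so $E^{\ge h}$ almost surely has an infinite component when $h<h_*(\theta)$.

\begin{thm}\label{thm:main}
For every $d\ge3$,
\[
\inf_{\theta\in[0,1]}h_*(\theta)>0 .
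\]
In particular, there exists $h=h(d)>0$ such that, for every $\theta\in[0,1]$, both $\{\varphi\ge h\}$ and $\{\varphi\le-h\}$ contain an infinite connected component $\PP_\theta$-almost surely.
\end{thm}

Since $g_\theta(0,0)\le g_0(0,0)$, it follows that the critical density $\PP_\theta(\varphi_0\ge h_*(\theta))$ is bounded away from $1/2$, uniformly in the mass.

The core of Theorem~\ref{thm:main} is a crossing estimate which holds at a positive level and at all scales. Write $|\cdot|$ for the $\ell^\infty$-norm and $B(x,r)$ for the closed $\ell^\infty$-ball in $\Z^d$. For $n\ge3$, let $\mathcal A_n$ be the family of subsets of $\Z^d$ which contain a path from some $x\in B(0,n+1)$ to some $y$ with $|x-y|\ge n-2$.

\begin{thm}\label{thm:crossing}
For every $d\geq3$ there is a continuous function $h_0:(0,1)\to(0,1)$ such that
\[
\PP_\theta\big(E^{\ge h_0(\theta)}\in\mathcal A_n\big)\ge\frac13\qquad\text{for all }\theta\in(0,1)\text{ and }n\ge3 .
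\]
Moreover, $h_*(\theta)\ge h_0(\theta)$ for all $\theta\in(0,1)$.
\end{thm}

The function $h_0$ is explicit, see \eqref{eq:parameters}, but far from optimal. The proof of Theorem~\ref{thm:crossing} uses neither \cite{CR} nor \cite{DPR}. We need these two results only for the uniformity in Theorem~\ref{thm:main}, because $h_0$ tends to zero at both ends of $(0,1)$. Near $\theta=1$, a comparison with independent percolation suffices. Near $\theta=0$, we use the following semicontinuity property.

\begin{thm}\label{thm:small}
For every $d\ge3$, we have $\liminf_{\theta\downarrow0}h_*(\theta)\ge h_*(0)$.
\end{thm}

We next compare these results with earlier work. Level set percolation for weakly dependent fields goes back to Molchanov and Stepanov \cite{MS}, whose results give $-\infty<h_*(\theta)<\infty$ for $\theta>0$; see also \cite{Gar}. Rodriguez \cite{Rod} studied the family \eqref{eq:green} and proved a sharp threshold result for its crossing probabilities. In the massless case, finiteness of $h_*$ in all dimensions and positivity in high dimensions are due to Rodriguez and Sznitman \cite{RS}, and sharpness of the transition to Duminil-Copin, Goswami, Rodriguez and Severo \cite{DGRS}. The proof of $h_*(0)>0$ in \cite{DPR}, extended to other graphs in \cite{DPR2}, starts from the fact that level zero is exactly critical on the cable system. This starting point is lost for $\theta>0$: by Lupu's formula \cite{Lup}, the two-point function of the sign clusters on the cable system then decays exponentially.

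For other symmetric fields, coexistence in dimension three has been obtained either perturbatively or with the help of a self-dual plane. For the Ising model, it was proved on $\Z^3$ at sufficiently high temperature in \cite{CR}. Jiang and Lang proved it in the whole high-temperature phase on a three-dimensional lattice of triangular type \cite{JL1}, and up to and slightly beyond the critical point on $\Z^d$ for $d\ge8$ \cite{JL2}. Duminil-Copin, Rivera, Rodriguez and Vanneuville \cite{DRRV} proved positivity of the critical level for the Bargmann--Fock field and related smooth fields on $\R^d$, $d\ge3$, whose restrictions to planes are critical at level zero. In our setting, the second layer of a cluster boundary takes the place of such a plane.

\subsection{Outline of the proof}\label{sec:outline}

Let us first explain the argument at level $h=0$. Explore the positive cluster $C$ attached to a square of side $n$. If it travels a distance of order $n$, we have found a long positive path. Otherwise, its outer boundary $\Sigma$ is a wall of negative sites. This wall need not contain any long path: a diagonal plane of $\Z^3$ blocks all paths but contains no edge. We therefore look at the next layer $Y$, which has not been explored. Our geometric observation, Proposition~\ref{prop:hex}, is that $Y$ is a Hex board if the sites of $\Sigma$ are allowed as stepping stones. For every coloring of $Y$ with two colors, one of the colors forms a long path together with $\Sigma$.

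By the Markov property, the field on $Y$ is the sum of a symmetric field and of a harmonic average of the values on $\Sigma$. The latter is negative, so the negative sites win the game with probability at least $1/2$. Long positive and long negative paths are equally likely. Their common probability $p$ thus satisfies $p\ge(1-p)/2$, that is, $p\ge1/3$.

At a level $h>0$ there is a mismatch. The exploration only tells us that $\varphi<h$ on $\Sigma$, while the symmetry requires a path on which $\varphi\le-h$. Sites of $\Sigma$ with a value close to zero are therefore defects, which the path has to avoid. On the other hand, sites of $\Sigma$ with a value well below zero give a bonus to their neighbors in $Y$. Thanks to the mass, the density of defects is of order $h$ and the density of bonuses is of order one, whatever the shape of $C$. An interpolation in the style of Aizenman and Grimmett \cite{AG} shows that the bonuses outweigh the defects when $h$ is small. This comparison holds for all increasing events, so that we need no information on the geometry of the board. We obtain $p\ge1/3$ at a positive level, and sharpness of the phase transition turns this into percolation.

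The use of the Markov property across the boundary of a finite cluster is classical, and underlies \cite{BLM}. The link between Hex and Brouwer's theorem is also classical, see Gale \cite{Gal}.

The article is organized as follows. Section~\ref{sec:notation} contains notation and estimates for the conditioned field. Section~\ref{sec:warmup} treats masses close to one. In Section~\ref{sec:hex} we construct the Hex board and compare defects with bonuses. Theorem~\ref{thm:crossing} is proved in Section~\ref{sec:perco}, and Theorems~\ref{thm:small} and~\ref{thm:main} in Section~\ref{sec:small}. The sharpness statement that we need is derived in the appendix.

\section{Notation and definitions}\label{sec:notation}

Section~\ref{sec:gff} recalls the Markov property of the field. Section~\ref{sec:cond} controls the field when finitely many of its values are confined to intervals.

We write $x\sim y$ if $x$ and $y$ are nearest neighbors. For $A\subset\Z^d$, the outer boundary $\partial A$ is the set of sites outside $A$ with a neighbor in $A$. Diameters refer to the norm $|\cdot|$. We denote by $\phi$ and $\Phi$ the standard normal density and distribution function, and set $t^+:=\max(t,0)$. Constants $c,c',\dots$ are positive and depend only on $d$.

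\subsection{The massive free field}\label{sec:gff}

Under $P_x$, let $X$ be simple random walk started at $x$ and killed with probability $\theta$ at each step. Let $T_K$ be its entrance time in $K$. For a finite set $K\subset\Z^d$, define
\begin{equation}\label{eq:markov}
H^K_y:=\sum_{x\in K}P_y(T_K<\infty,\,X_{T_K}=x)\,\varphi_x
\qquad\text{and}\qquad
\psi^K_y:=\varphi_y-H^K_y .
\end{equation}
The Markov property, see \cite[Section~1]{Rod}, states that $\psi^K$ is independent of $(\varphi_x)_{x\in K}$. It is a centered Gaussian field which vanishes on $K$, and its covariance is the Green function of the walk killed in addition on $K$. Note that $\psi^\emptyset=\varphi$. For $x\notin K$, conditionally on all the other values of $\psi^K$,
\begin{equation}\label{eq:gibbs}
\psi^K_x\text{ is normal with variance }1\text{ and mean }\mu_x:=\frac{1-\theta}{2d}\sum_{y\sim x}\psi^K_y .
\end{equation}
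We will also use that
\begin{equation}\label{eq:varH}
\Var(H^K_y)=E_y\big[g_\theta(X_{T_K},y);\,T_K<\infty\big]\le\max_{x\in K}g_0(x,y).
\end{equation}

\subsection{Conditioning on intervals}\label{sec:cond}

Fix $\theta\in(0,1]$ and a finite set $K$, and abbreviate $\psi=\psi^K$. A \emph{constraint} is an event
\begin{equation}\label{eq:constraint}
\mathcal E=\{\psi_z\in I_z\text{ for all }z\in F\},
\end{equation}
where $F\subset\Z^d\setminus K$ is finite and the $I_z$ are intervals of positive length. The estimates below do not depend on $F$, which is where we use the mass.

\begin{lemma}\label{lem:cond}
Let $\mathcal E$ be a constraint with $\inf I_z\le1$ for all $z\in F$.
\begin{enumerate}[i)]
\item\label{it:mean} For all $x\in\Z^d$, we have $\EE_\theta[\psi_x^+\mid\mathcal E]\le2/\theta$.
\item\label{it:density} If $x\in F$ and $I_x=(-\infty,h)$ for some $h\ge0$, then $\PP_\theta(\psi_x>h-r\mid\mathcal E)\le3r/\theta$ for all $r\ge0$.
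\item\label{it:energy} If moreover $\sup I_z\ge-1$ for all $z\in F$, then for all $x\notin F\cup K$ and all intervals $J\subset[-2,2]$,
\[
\EE_\theta\big[|\mu_x|\,\big|\,\mathcal E\big]\le\frac{4(1-\theta)}{\theta}
\qquad\text{and}\qquad
\PP_\theta(\psi_x\in J\mid\mathcal E)\ge\frac{|J|}{2}\,\phi\Big(2+\frac8\theta\Big),
\]
where $|J|$ is the length of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard bound $\lambda(t):=\phi(t)/(1-\Phi(t))\le t^++1$. Set $I_x=\R$ for $x\notin F$. Given $\mathcal E$ and all the other values, $\psi_x$ has the law \eqref{eq:gibbs} conditioned on $I_x$, for each $x\notin K$.

i) Let $Z$ be normal with mean $\mu$ and variance one, and let $I$ be an interval with $\inf I\le1$. The law of $Z$ given $Z\in I$ is stochastically dominated by its law given $Z\ge1$. Therefore
\[
E[Z^+\mid Z\in I]\le\mu+\lambda(1-\mu)\le\mu^++2 .
\]
The quantity $M:=\sup_x\EE_\theta[\psi_x^+\mid\mathcal E]$ is finite, since $\PP_\theta(\mathcal E)>0$ and the variances of $\psi$ are bounded. The last display and \eqref{eq:gibbs} give $M\le(1-\theta)M+2$, and so $M\le2/\theta$.

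ii) The density of $Z$ given $Z<h$ is at most $2\phi(0)\le1$ if $\mu<h$, and at most $\lambda(\mu-h)$ if $\mu\ge h$. In both cases it is at most $1+\mu^+$. By i), the probability in question is thus at most $r\,\EE_\theta[1+\mu_x^+\mid\mathcal E]\le r(1+2/\theta)\le 3r/\theta$.

iii) Applying i) to $\psi$ and to $-\psi$ yields $\EE_\theta[|\psi_y|\mid\mathcal E]\le4/\theta$ for all $y$, and hence the first bound. By Markov's inequality, $|\mu_x|\le8/\theta$ with conditional probability at least $1/2$. On this event, the density of the law \eqref{eq:gibbs} is at least $\phi(2+8/\theta)$ on $[-2,2]$.
\end{proof}

\section{Warm up: masses close to one}\label{sec:warmup}

When $\theta$ is close to one, the level sets can be compared directly with independent percolation. We give the short argument, which is needed for the uniformity in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:large}
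There exists $\theta_1<1$ such that $\inf_{\theta\in[\theta_1,1]}h_*(\theta)>0$.
\end{prop}

\begin{proof}
By \cite{CR}, the number $\gamma:=1/2-p_c^{\rm site}(\Z^d)$ is positive. Let $h=\gamma/3$, and choose $\theta_1<1$ with $4(1-\theta_1)/\theta_1\le\gamma/3$. Let $\theta\ge\theta_1$, and let $\mathcal E$ be an event specifying $E^{\ge h}$ on a finite set which does not contain $x$. Since $\Phi$ is $1$-Lipschitz, \eqref{eq:gibbs} and Lemma~\ref{lem:cond}~\ref{it:energy} give
\[
\PP_\theta(\varphi_x\ge h\mid\mathcal E)=\EE_\theta[\Phi(\mu_x-h)\mid\mathcal E]\ge\frac12-h-\frac{4(1-\theta)}{\theta}\ge\frac12-\frac{2\gamma}{3}.
\]
Revealing the sites one at a time, we see that $E^{\ge h}$ dominates a supercritical Bernoulli site percolation. Hence $h_*(\theta)\ge\gamma/3$.
\end{proof}

This approach cannot reach all masses. For small $\theta$, a site surrounded by a large negative region is very unlikely to be positive, so that the worst conditioning is far from typical. In the next section we only use the symmetry of the field, and not the size of its conditional probabilities.

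\section{A game of Hex on the boundary of a cluster}\label{sec:hex}

Throughout this section we fix $n\ge3$ and set
\[
V:=\{0,\dots,n\}^3\times\{0\}^{d-3},\qquad D:=\{x\in V:x_3=0\}.
\]
We also fix a finite set $C\supset D$ all of whose sites are within $\ell^\infty$-distance $n-2$ of $D$, and we define
\begin{equation}\label{eq:layers}
\Sigma:=\partial C,\qquad K:=C\cup\Sigma,\qquad Y:=V\cap\partial K .
\end{equation}
Thus $K$ contains the bottom face of $V$ and does not meet its top face. No site of $C$ has a neighbor outside $K$. For each $y\in Y$ we can therefore fix a neighbor $\widehat y\in\Sigma$ of $y$. Section~\ref{sec:board} is deterministic, and the field is introduced in Section~\ref{sec:defects}.

\subsection{The board}\label{sec:board}

\begin{deff}\label{def:link}
Two sites $y,y'\in Y$ are \emph{linked} if some unit cube of $V$ contains a path from $y$ to $y'$ all of whose interior sites belong to $\Sigma$. A \emph{chain} is a sequence in $Y$ whose consecutive terms are linked. We denote by $\mathcal H$ the family of subsets of $Y$ which contain a chain whose endpoints are at $\ell^\infty$-distance at least $n$.
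\end{deff}

The family $\mathcal H$ is increasing. The following property says that the game cannot end in a draw.

\begin{prop}\label{prop:hex}
For every $S\subset Y$, we have $S\in\mathcal H$ or $Y\setminus S\in\mathcal H$.
\end{prop}

\begin{proof}
We identify $V$ with a subset of $Q:=[0,n]^3$. We construct a closed surface in $Q$, attach to each of its points a set of pairwise linked sites, and then apply the Poincar\'e--Miranda theorem.

For $p\in Q$, let
\[
N(p):=\{x\in V:|x-p|\le3/4\},\qquad N^\circ(p):=\{x\in V:|x-p|<3/4\}.
\]
Each of these sets is the vertex set of a face, of dimension $0$, $1$, $2$ or $3$, of a unit cube of $V$. In particular, both are non-empty and connected. For all $q$ close enough to $p$,
\begin{equation}\label{eq:semicont}
N^\circ(p)\subset N^\circ(q)\subset N(q)\subset N(p).
\end{equation}
Hence $O_1:=\{p:N(p)\subset K\}$ and $O_2:=\{p:N^\circ(p)\not\subset K\}$ are disjoint open subsets of $Q$. The first contains the face $\{p_3=0\}$ and the second contains the face $\{p_3=n\}$. Our surface is the closed set
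\[
\Gamma:=Q\setminus(O_1\cup O_2)=\{p\in Q:N^\circ(p)\subset K,\ N(p)\not\subset K\}.
\]
For $p\in\Gamma$, let $M(p)$ be the connected component of $K\cap N(p)$ which contains $N^\circ(p)$. Let $Y(p)$ be the set of sites of $N(p)\setminus K$ with a neighbor in $M(p)$. It is a subset of $Y$, and it is non-empty because $N(p)$ is connected and not contained in $K$. If $q\in\Gamma$ is close enough to $p$, then $M(q)\subset M(p)$ by \eqref{eq:semicont}, and so
\begin{equation}\label{eq:Ysemicont}
Y(q)\subset Y(p).
\end{equation}

We claim that
\begin{equation}\label{eq:pairwise}
\text{any two distinct sites }y,y'\in Y(p)\text{ are linked.}
\end{equation}
If $N(p)\cap C=\emptyset$, then $M(p)$ is a connected subset of $\Sigma$ adjacent to both $y$ and $y'$, and the claim holds. Otherwise, pick $z\in N(p)\cap C$ and a unit cube of $V$ containing $N(p)$. All neighbors of $z$ lie in $K$, so $y$ and $y'$ are at graph distance $2$ or $3$ from $z$. If one of them is the vertex of the cube opposite to $z$, then $y\sim y'$. If not, both are at graph distance $2$ from $z$, and they have a common neighbor $w\sim z$ in the cube. Then $w\in K$, and $w\notin C$ since $w$ has a neighbor outside $K$. Hence $w\in\Sigma$, which proves \eqref{eq:pairwise}.

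Now set $S_1:=S$ and $S_2:=Y\setminus S$, and assume that neither set belongs to $\mathcal H$. For $i\in\{1,2\}$, let $\Gamma_i:=\{p\in\Gamma:Y(p)\cap S_i\ne\emptyset\}$. These sets cover $\Gamma$, and they are closed by \eqref{eq:Ysemicont}. Split $S_i$ into classes, two sites being in the same class if they are joined by a chain in $S_i$. By \eqref{eq:pairwise}, for $p\in\Gamma_i$ the set $Y(p)\cap S_i$ is contained in a single class. By \eqref{eq:Ysemicont}, this class is a locally constant function of $p\in\Gamma_i$.

Let $\Gamma_i'$ be the set of $p\in\Gamma_i$ whose class contains a site with $i$-th coordinate $0$, and let $\Gamma_i'':=\Gamma_i\setminus\Gamma_i'$. Both sets are closed. If $p_i\in\{0,n\}$, then all sites of $N(p)$ have $i$-th coordinate $p_i$. Therefore $\Gamma_i''$ does not meet $\{p_i=0\}$. Since $S_i\notin\mathcal H$, the set $\Gamma_i'$ does not meet $\{p_i=n\}$. Consequently,
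\[
F_i':=\Gamma_i'\cup\{p_i=0\}\qquad\text{and}\qquad F_i'':=\Gamma_i''\cup\{p_i=n\}
\]
are disjoint closed subsets of $Q$. Define continuous functions on $Q$ by
\[
f_i:=\dist(\cdot,F_i')-\dist(\cdot,F_i'')\quad(i=1,2),
\qquad
f_3:=\dist(\cdot,Q\setminus O_2)-\dist(\cdot,Q\setminus O_1).
\]
For each $i\in\{1,2,3\}$, the function $f_i$ is negative on $\{p_i=0\}$ and positive on $\{p_i=n\}$. By the Poincar\'e--Miranda theorem \cite{Kul}, the three functions have a common zero. But $f_3$ vanishes only on $\Gamma=\Gamma_1\cup\Gamma_2$, while $f_i$ does not vanish on $\Gamma_i$ for $i=1,2$. This is a contradiction.
\end{proof}

\subsection{Defects and bonuses}\label{sec:defects}

Let $\theta\in(0,1)$ and $\psi=\psi^K$. The variables $\psi_y$, $y\in Y$, are almost surely non-zero, and $\psi$ has the same law as $-\psi$. Proposition~\ref{prop:hex} therefore implies
\begin{equation}\label{eq:half}
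\PP_\theta\big(\{y\in Y:\psi_y\le0\}\in\mathcal H\big)\ge\frac12 .
\end{equation}
We now perturb the game using marks $\xi\in\{0,1,2\}^\Sigma$. The mark $0$ stands for a defect and the mark $2$ for a bonus. Fix $\kappa\in(0,1]$.

\begin{deff}\label{def:good}
Given $\psi$ and $\xi$, a site $y\in Y$ is \emph{good} if the following two conditions hold:
\begin{enumerate}[i)]
\item $\xi_x\ne0$ for all $x\in\Sigma\cap B(y,1)$;
\item either $\psi_y\le0$, or $\psi_y\le\kappa$ and $\xi_{\widehat y}=2$.
\end{enumerate}
We write $G(\psi,\xi)$ for the set of good sites.
\end{deff}

The set $G(\psi,\xi)$ is increasing in $\xi$. For $s,t\in[0,1/4]$, let $\mathbf P_{s,t}$ be the law under which $\psi$ is as above and, independently, the marks are i.i.d.\ and equal to $0$, $1$ and $2$ with respective probabilities $t$, $1-s-t$ and $s$. Define
\begin{equation}\label{eq:delta}
\epsilon:=\frac\kappa2\,\phi\Big(2+\frac8\theta\Big),\qquad
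L:=4\cdot5^d\Big(\frac3\epsilon\Big)^{7^d},\qquad
\delta(\theta,\kappa):=\frac1{4L}.
\end{equation}
It is essential that these numbers depend neither on $n$ nor on $C$.

\begin{prop}\label{prop:enhance}
For $\delta=\delta(\theta,\kappa)$, we have $\mathbf P_{1/4,\delta}\big(G(\psi,\xi)\in\mathcal H\big)\ge1/2$.
\end{prop}

\begin{proof}
For $y\in Y$, let $\tau_y$ be equal to $0$, $1$ or $2$ according to whether $\psi_y$ lies in $(-\infty,0]$, $(0,\kappa]$ or $(\kappa,\infty)$. The good set is a function of $(\tau,\xi)$. Each of the three intervals contains a subinterval of $[-2,2]$ of length $\kappa$. By Lemma~\ref{lem:cond}~\ref{it:energy}, each value of $\tau_y$ thus has probability at least $\epsilon$ conditionally on $(\tau_z)_{z\in Y\setminus\{y\}}$. In particular,
\begin{equation}\label{eq:finiteenergy}
\text{changing $k$ coordinates of $\tau$ multiplies its probability by at least $\epsilon^k$.}
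\end{equation}

Let $f(s,t):=\mathbf P_{s,t}(G\in\mathcal H)$, which is a polynomial. For $x\in\Sigma$, let $a_x$ be the probability that $\{G\in\mathcal H\}$ holds when $\xi_x$ is set to $1$ and fails when it is set to $0$. Let $b_x$ be the probability that it holds when $\xi_x$ is set to $2$ and fails when it is set to $1$. By Russo's formula,
\[
-\partial_tf=\sum_{x\in\Sigma}a_x\qquad\text{and}\qquad\partial_sf=\sum_{x\in\Sigma}b_x .
\]
We will show that, for all $s,t\in[0,1/4]$ and $x\in\Sigma$,
\begin{equation}\label{eq:localmod}
a_x\le4\Big(\frac3\epsilon\Big)^{7^d}\sum_{x'\in\Sigma\cap B(x,2)}b_{x'} .
\end{equation}
Summing over $x$ then gives $-\partial_tf\le L\,\partial_sf$, so that $s\mapsto f(s,s/L)$ is non-decreasing on $[0,1/4]$. Since $f(0,0)\ge1/2$ by \eqref{eq:half}, the proposition follows.

To prove \eqref{eq:localmod}, consider the configurations $(\tau,\xi)$ which are counted in $a_x$ and satisfy $\xi_x=1$. They have total probability $(1-s-t)a_x\ge a_x/2$. The good set $G$ of such a configuration satisfies $G\in\mathcal H$ and $G\setminus B(x,1)\notin\mathcal H$. Remove the sites of $G\cap B(x,1)$ one at a time, in a fixed order. This produces a set $G'$ with $G\setminus B(x,1)\subset G'\subset G$ and a site $y\in G\setminus G'$ such that
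\[
G'\notin\mathcal H\qquad\text{and}\qquad G'\cup\{y\}\in\mathcal H .
\]
Let $x':=\widehat y$. Then $x'\in B(x,2)$, and $\xi_{x'}\ne0$ because $y$ is good. We define a new configuration $(\tau',\xi')$ by setting
\[
\xi'_{x'}:=1,\qquad\tau'_y:=1,\qquad
\tau'_z:=\begin{cases}0&\text{if }z\in G',\\2&\text{if }z\notin G',\end{cases}
\quad\text{for }z\in\big(Y\cap B(x,3)\big)\setminus\{y\},
\]
and by leaving all other coordinates unchanged. The set of defects is the same as before, and every $z$ with $\widehat z=x'$ lies in $B(x,3)$. The good set of $(\tau',\xi')$ is therefore $G'$, and it becomes $G'\cup\{y\}$ when the mark of $x'$ is set to $2$. Hence $(\tau',\xi')$ is counted in $b_{x'}$.

The mark $1$ is the most likely one, so by \eqref{eq:finiteenergy} the probability of $(\tau',\xi')$ is at least $\epsilon^{7^d}$ times that of $(\tau,\xi)$. Given $x'$ and $(\tau',\xi')$, there are at most $2\cdot3^{7^d}$ possibilities for $(\tau,\xi)$. This proves \eqref{eq:localmod}.
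\end{proof}

\section{Percolation of the level set}\label{sec:perco}

This section contains the proof of Theorem~\ref{thm:crossing}. We let $C$ be an explored cluster, and we read the marks of Section~\ref{sec:defects} from the values of the field on its boundary.

Fix $\theta\in(0,1)$. With $\delta(\cdot,\cdot)$ as in \eqref{eq:delta}, we choose
\begin{equation}\label{eq:parameters}
\rho:=\frac{1-\theta}{2d},\quad
\kappa:=\frac{\rho\theta}{16},\quad
\delta:=\delta(\theta,\kappa),\quad
t_1:=\frac{\theta\delta}{6},\quad
t_2:=\frac\theta8,\quad
h=h_0(\theta):=\frac{\rho t_1}{2}.
\end{equation}
The function $h_0$ is continuous on $(0,1)$, and $0<h<t_1\le t_2/2<1$.

Let $n\ge3$, and let $\mathcal C$ be the union of $D$ and of all connected components of $E^{\ge h}\setminus D$ which are adjacent to $D$. Call a set $C$ \emph{admissible} if it is connected, contains $D$, and lies within $\ell^\infty$-distance $n-2$ of $D$. For such a set, with the notation \eqref{eq:layers},
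\begin{equation}\label{eq:shape}
\{\mathcal C=C\}=\{\varphi\ge h\text{ on }C\setminus D,\ \varphi<h\text{ on }\Sigma\}.
\end{equation}
This event is a constraint for $\varphi$ in the sense of \eqref{eq:constraint}, and it depends only on $(\varphi_x)_{x\in K}$. For $x\in\Sigma$, define the mark
\[
\zeta_x:=\begin{cases}
0&\text{if }\varphi_x>-t_1,\\
1&\text{if }-t_2<\varphi_x\le-t_1,\\
2&\text{if }\varphi_x\le-t_2 .
\end{cases}
\]
We first check that these marks are at least as favorable as independent ones, and then that good sites are below level $-h$.

\begin{lemma}\label{lem:marks}
Let $C$ be admissible. Under $\PP_\theta(\,\cdot\mid\mathcal C=C)$, the family $(\zeta_x)_{x\in\Sigma}$ stochastically dominates the marks $(\xi_x)_{x\in\Sigma}$ under $\mathbf P_{1/4,\delta}$.
\end{lemma}

\begin{proof}
Enumerate $\Sigma$, fix $x\in\Sigma$, and let $\mathcal E$ be the intersection of $\{\mathcal C=C\}$ with an event specifying the marks of the sites which precede $x$. By \eqref{eq:shape}, this is a constraint for $\varphi$ whose intervals all have infimum at most $1$, and $I_x=(-\infty,h)$. Lemma~\ref{lem:cond}~\ref{it:density} gives
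\[
\PP_\theta(\zeta_x=0\mid\mathcal E)\le\frac{3(h+t_1)}{\theta}\le\delta
\qquad\text{and}\qquad
\PP_\theta(\zeta_x\le1\mid\mathcal E)\le\frac{3(h+t_2)}{\theta}\le\frac34 .
\]
The conditional law of $\zeta_x$ thus dominates the law of $\xi_x$, and the two families can be coupled site by site.
\end{proof}

\begin{lemma}\label{lem:path}
Let $C$ be admissible. On the event $\{\mathcal C=C\}$, if $G(\psi^K,\zeta)\in\mathcal H$, then $\{\varphi\le-h\}\in\mathcal A_n$.
\end{lemma}

\begin{proof}
Let $y\in Y$. The walk started at $y$ can enter $K$ only through $\Sigma$, where $\varphi<h$, and it enters at $\widehat y$ with probability at least $\rho$. Since $h\ge0$, it follows from \eqref{eq:markov} that, for every $t\ge0$,
\[
\varphi_{\widehat y}\le-t\quad\Longrightarrow\quad\varphi_y\le\psi^K_y+h-\rho t .
\]
Assume that $y$ is good. If $\psi^K_y\le0$, we use $\zeta_{\widehat y}\ne0$ to get $\varphi_y\le h-\rho t_1=-h$. Otherwise $\psi^K_y\le\kappa=\rho t_2/2$ and $\zeta_{\widehat y}=2$, so that $\varphi_y\le h-\rho t_2/2\le h-\rho t_1=-h$. In addition, every $x\in\Sigma\cap B(y,1)$ satisfies $\varphi_x\le-t_1\le-h$.

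By Definition~\ref{def:link}, two linked good sites are therefore joined by a path in $\{\varphi\le-h\}$. If the good set belongs to $\mathcal H$, we obtain a path in $\{\varphi\le-h\}$ between two sites of $V$ at distance at least $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
Let $C$ be admissible. Both $\{\mathcal C=C\}$ and $\zeta$ are determined by $(\varphi_x)_{x\in K}$. By the Markov property, conditionally on $\mathcal C=C$ the field $\psi^K$ keeps its law and is independent of $\zeta$. The event $\{G\in\mathcal H\}$ is increasing in the marks, so Lemmas~\ref{lem:path} and~\ref{lem:marks} and Proposition~\ref{prop:enhance} yield
\begin{equation}\label{eq:conditional}
\PP_\theta\big(\{\varphi\le-h\}\in\mathcal A_n\,\big|\,\mathcal C=C\big)
\ge\mathbf P_{1/4,\delta}\big(G(\psi,\xi)\in\mathcal H\big)\ge\frac12 .
\end{equation}
Let $p:=\PP_\theta(E^{\ge h}\in\mathcal A_n)$. If $\mathcal C$ is not admissible, then $E^{\ge h}$ contains a path from a neighbor of $D$ to a site at distance at least $n-1$ from $D$, and so $E^{\ge h}\in\mathcal A_n$. Hence $\mathcal C$ is admissible with probability at least $1-p$. Summing \eqref{eq:conditional} over $C$ and using the symmetry of $\varphi$, we find
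\[
p=\PP_\theta\big(\{\varphi\le-h\}\in\mathcal A_n\big)\ge\frac{1-p}{2},
\]
that is, $p\ge1/3$. This is the first assertion.

For $m\ge0$, let $\pi_m(h)$ be the probability that $E^{\ge h}$ contains a path from $0$ to $\{x:|x|=m\}$. By a union bound and translation invariance, $\pi_{n-2}(h)\ge\frac13(2n+3)^{-d}$ for all $n\ge3$. In particular $\pi_m(h)$ does not decay exponentially, and Proposition~\ref{prop:sharp} in the appendix gives $h_*(\theta)\ge h$.
\end{proof}

\begin{remark}
The bound $h_0$ degenerates for different reasons at the two ends of $(0,1)$. As $\theta\uparrow1$, the wall $\Sigma$ no longer influences $Y$, and the bonus $\kappa$ vanishes. As $\theta\downarrow0$, we lose Lemma~\ref{lem:cond}. A large cluster can then push the field up near its boundary, which increases the density of defects.
\end{remark}

\section{Small masses}\label{sec:small}

It remains to prove Theorem~\ref{thm:small}. We transfer a finite-volume estimate from the massless field to small masses, and then run a renormalization with sprinkling whose errors are uniform in $\theta$. The scheme is standard, see \cite{RS,PR,DRS}.

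The input is \cite[Theorem~1.1]{DGRS}. It implies that, for every $\alpha<h_*(0)$, the following two events have $\PP_0$-probability tending to one as $R\to\infty$:
\begin{equation}\label{eq:DGRS}
\begin{gathered}
E^{\ge\alpha}\cap B(0,R)\text{ has a connected component of diameter at least }R/5;\\
\text{any two components of }E^{\ge\alpha}\cap B(0,R)\text{ of diameter at least }R/10\\
\text{are connected in }E^{\ge\alpha}\cap B(0,2R).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Fix $h<h_*(0)$ and $\eps>0$ with $h+4\eps<h_*(0)$. Let $R$ be a large integer and $\mathbb L:=R\Z^2\times\{0\}^{d-2}$. For $\eta\in[0,\eps]$ and $f:\Z^d\to\R$, call $x\in\mathbb L$ \emph{$\eta$-open} for $f$ if
\begin{enumerate}[a)]
\item $\{f\ge h+3\eps+\eta\}\cap B(x,R)$ contains a path of diameter at least $R/5$, and
\item all paths of diameter at least $R/5$ in $\{f\ge h+3\eps-\eta\}\cap B(x,2R)$ lie in the same connected component of $\{f\ge h+\eta\}\cap B(x,4R)$.
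\end{enumerate}
Otherwise call $x$ \emph{$\eta$-closed}. Directly from the definition, if $\eta+\eta'\le\eps$ and $|f-f'|\le\eta'$ on $B(x,4R)$, then
\begin{equation}\label{eq:stable}
x\text{ is $\eta$-closed for }f\quad\Longrightarrow\quad x\text{ is $(\eta+\eta')$-closed for }f' .
\end{equation}
An infinite nearest-neighbor path in $\mathbb L$ of $0$-open sites for $\varphi$ yields an infinite component of $E^{\ge h}$. Let $q:=\PP_\theta(0\text{ is $\eps$-closed for }\varphi)$. For $\theta=0$, \eqref{eq:DGRS} at the levels $h+4\eps$ and $h+2\eps$ shows that $q\to0$ as $R\to\infty$.

Set $L_k:=100^kR$ and $\eta_k:=2^{-k}\eps$. For $z\in\mathbb L$, let $\mathsf B_k(z,\eta)$ be the set of functions $f$ for which there is a $*$-path in $\mathbb L$ (diagonal steps being allowed) of $\eta$-closed sites from $B(z,L_k)$ to the complement of $B(z,2L_k)$. This property depends only on the values of $f$ in $B(z,7L_k)$. Let $q_k:=\PP_\theta(\varphi\in\mathsf B_k(0,\eta_k))$, and note that $q_0\le9q$.

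If $\varphi\in\mathsf B_{k+1}(0,\eta_{k+1})$, then looking at the two ends of the path we find $z_1,z_2\in(L_k\Z^2\times\{0\}^{d-2})\cap B(0,3L_{k+1})$ such that $|z_1-z_2|\ge98L_k$ and $\varphi\in\mathsf B_k(z_i,\eta_{k+1})$ for $i=1,2$. There are at most $A:=601^4$ such pairs. Fix one of them, and apply \eqref{eq:markov} with $K=B(z_1,7L_k)$. By \eqref{eq:varH}, the variance of $H^K$ on $B(z_2,7L_k)$ is at most $cL_k^{2-d}\le c/L_k$, for every $\theta$. Hence
\[
\PP_\theta\Big(\max_{B(z_2,7L_k)}|H^K|>2^{-k-2}\eps\Big)\le e_k:=cL_k^d\exp\big(-c'\eps^2\,25^kR\big).
\]
Outside this event, two applications of \eqref{eq:stable} give
\[
\varphi\in\mathsf B_k(z_2,\eta_{k+1})\ \Longrightarrow\ \psi^K\in\mathsf B_k(z_2,\eta_{k+1}+2^{-k-2}\eps)\ \Longrightarrow\ \varphi\in\mathsf B_k(z_2,\eta_k).
\]
The middle event is independent of $\{\varphi\in\mathsf B_k(z_1,\eta_{k+1})\}$. We deduce that
\begin{equation}\label{eq:recursion}
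q_{k+1}\le A\big(q_k(q_k+e_k)+e_k\big)\le A(q_k^2+2e_k).
\end{equation}

Let $a\in(0,1/(4A)]$ be a small absolute constant. Choose $R$ so large that $e_k\le2^{-k}a/(8A)$ for all $k$, and that $q<a/9$ for $\theta=0$. As $\theta\downarrow0$, the covariance $g_\theta$ converges to $g_0$, which is non-degenerate on $B(0,4R)$. The law of $\varphi$ on this box therefore converges in total variation, and there is $\theta_0>0$ such that $q<a/9$ for all $\theta\le\theta_0$. For these masses, \eqref{eq:recursion} gives $q_k\le2^{-k}a$ for all $k$ by induction.

Suppose that $0$ does not lie on an infinite path of $0$-open sites. By planar duality, either $0$ is $0$-closed or it is surrounded by a $*$-circuit of $0$-closed sites. Let $m$ be the largest norm of a site of this circuit, so that the circuit has diameter at least $m$. If $m\le10R$, then $B(0,10R)$ contains a $0$-closed site. If $10L_k<m\le10L_{k+1}$, then $\varphi\in\mathsf B_k(z,0)$ for some $z\in(L_k\Z^2\times\{0\}^{d-2})\cap B(0,11L_{k+1})$. By \eqref{eq:stable}, the total probability of these events is at most
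\[
21^2q+2201^2\sum_{k\ge0}q_k\le(49+2\cdot2201^2)\,a,
\]
which is less than one for $a$ small enough. Thus $h_*(\theta)\ge h$ for all $\theta\le\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $h_*(0)>0$ by \cite{DPR}. By Theorem~\ref{thm:small}, $h_*$ is therefore bounded away from zero on $[0,\theta_0]$ for some $\theta_0>0$. By Proposition~\ref{prop:large}, the same holds on $[\theta_1,1]$ for some $\theta_1<1$. On $[\theta_0,\theta_1]$, Theorem~\ref{thm:crossing} bounds $h_*$ from below by the positive continuous function $h_0$. The second assertion follows by ergodicity and by the symmetry of the field.
\end{proof}

\appendix
\section*{Appendix: Sharpness of the phase transition}
\setcounter{section}{1}
\setcounter{thm}{0}
\setcounter{equation}{0}

We include a proof of the form of sharpness used in Section~\ref{sec:perco}, for which we claim no originality. It combines the method of Duminil-Copin, Raoufi and Tassion \cite{DRT} with a comparison between derivatives and influences of the type proved in \cite{Rod}. See \cite{DGRS,Mui} for sharpness results for strongly correlated Gaussian fields.

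\begin{prop}\label{prop:sharp}
Let $\theta\in(0,1)$ and $h\in(0,1)$. If $h>h_*(\theta)$, then $\pi_n(h)$ decays exponentially in $n$.
\end{prop}

We need the following two results from \cite{DRT}.
\begin{itemize}
\item \cite[Theorem~1.1]{DRT}. Let $\Lambda$ be finite, and let $\omega\in\{0,1\}^\Lambda$ have a monotonic law, meaning that the conditional probability of $\{\omega_x=1\}$ given any set of other coordinates is increasing in these coordinates. If an increasing event $A$ is determined by a decision tree which reveals $x$ with probability $r_x$, then $\Var(\ind_A)\le\sum_xr_x\Cov(\ind_A,\omega_x)$.
\item \cite[Lemma~3.1]{DRT}. Let $f_n:[0,1]\to[0,M]$ be a converging sequence of increasing differentiable functions with $f_n'\ge nf_n/\sum_{k<n}f_k$ for all $n\ge1$. Then there is $\beta_1\in[0,1]$ such that $f_n(\beta)$ decays exponentially for $\beta<\beta_1$, and $\lim_nf_n(\beta)\ge\beta-\beta_1$ for $\beta>\beta_1$.
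\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $h\in[0,1]$, $n\geq1$ and $\Lambda=B(0,n)$, and let $A$ be the event defining $\pi_n(h)$. The law of $\omega_x:=\ind_{\{\varphi_x\ge h\}}$, $x\in\Lambda$, is monotonic, see \cite[Section~1]{Rod}.

For $1\le k\le n$, the event $A$ is determined by exploring the clusters in $\Lambda$ of the sphere $\{|x|=k\}$. A site $x$ is revealed only if $|x|=k$ or if a neighbor $z\in\Lambda$ of $x$ is connected to this sphere. The latter has probability at most $\pi_j(h)$ with $j=\big||z|-k\big|$. Write $S_n:=\sum_{j<n}\pi_j(h)$, and note that $S_n\ge1-\Phi(1)$. The revealment probabilities of $x$, summed over $k$, are thus at most $1+8dS_n\le cS_n$. Averaging over $k$ and using $\pi_n(h)\le1/2$, we obtain
\begin{equation}\label{eq:osss}
\sum_{x\in\Lambda}\Cov(\ind_A,\omega_x)\ge c'\,\frac{n}{S_n}\,\pi_n(h).
\end{equation}

Let $e(x)$ be the probability that the killed walk started at $x\in\Lambda$ never returns to $\Lambda$. Then $e(x)\ge\theta$, and $\sum_{y\in\Lambda}g_\theta(x,y)e(y)=1$ for $x\in\Lambda$ by a last-exit decomposition. Differentiating the Gaussian density on $\R^\Lambda$ with respect to a constant shift gives
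\begin{equation}\label{eq:derivative}
-\pi_n'(h)=\sum_{x\in\Lambda}e(x)\Cov(\ind_A,\varphi_x).
\end{equation}
Since $g_\theta\ge0$, the function $t\mapsto\PP_\theta(A\mid\varphi_x=t)$ is non-decreasing. Up to an additive constant, it is therefore a positive mixture of the functions $\ind_{\{t\ge r\}}$, $r\in\R$. With $\sigma^2:=g_\theta(0,0)\ge1$, we have for all $r$
\[
\Cov\big(\ind_{\{\varphi_x\ge r\}},\omega_x\big)\le\Phi(-|r|/\sigma)\le2\sigma\phi(r/\sigma)=2\Cov\big(\ind_{\{\varphi_x\ge r\}},\varphi_x\big).
\]
Hence $0\le\Cov(\ind_A,\omega_x)\le2\Cov(\ind_A,\varphi_x)$. Together with \eqref{eq:osss} and \eqref{eq:derivative}, this yields
\[
-\pi_n'(h)\ge c''\theta\,\frac{n}{S_n}\,\pi_n(h)\qquad\text{for all }h\in[0,1].
\]
We can now apply \cite[Lemma~3.1]{DRT} to $f_n(\beta):=\pi_n(1-\beta)/(c''\theta)$. Let $h\in(0,1)$ be such that $\pi_n(h)$ does not decay exponentially. Then $1-h\ge\beta_1$, so $\lim_n\pi_n(h')>0$ for all $h'\in[0,h)$, and therefore $h_*(\theta)\ge h$.
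\end{proof}

\end{document}
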